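\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M_\delta}
\newcommand{\Lop}{\mathcal L}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Stability of periodic ILW waves]{An elementary proof of the stability of periodic traveling waves for the Intermediate Long Wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Angulo, Cardoso and Natali on the orbital and linear stability of the mean zero periodic waves of the Intermediate Long Wave equation. It covers every period, depth and wave speed, and uses no numerical computation. The spectral information comes from one summation by parts and the triangle inequality.
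\end{abstract}

\maketitle

\section{Introduction}

A traveling wave is of physical interest only if it survives small disturbances. For the Korteweg--de Vries equation, the mathematical study of this question goes back to Benjamin \cite{Be} and Bona \cite{Bo} for solitary waves, and the periodic cnoidal waves were treated by Angulo, Bona and Scialom \cite{ABS}. The usual method is to show that the wave is a constrained local minimum of the energy. Its hard step is to count the nonpositive eigenvalues of a linearized operator. When the dispersion is nonlocal, Sturm--Liouville theory is not available for this count. Albert and Bona \cite{AB} and Albert \cite{Al} used total positivity instead, and Angulo and Natali \cite{AN} carried that theory over to periodic waves. See \cite{AL} for a recent development.

This paper concerns the Intermediate Long Wave (ILW) equation
\begin{equation}\label{ILW}
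u_t+2uu_x-(\M u)_x=0,\qquad \delta>0,
\end{equation}
where $u$ is real and $L$-periodic in $x$, and $\M$ is the Fourier multiplier with symbol
$$
\theta(\xi)=\xi\coth(\delta\xi)-\frac1\delta,\qquad \theta(0)=0 .
$$
A mean zero traveling wave $u=\varphi(x-ct)$ satisfies
\begin{equation}\label{trav}
\M\varphi+c\varphi-\varphi^2+A=0,\qquad A=\frac1L\int_0^L\varphi^2\,dx .
\end{equation}
Explicit solutions, which come from the work of Nakamura and Matsuno \cite{NM} and Parker \cite{Pa}, are
\begin{equation}\label{zeta}
\varphi(x)=\frac{2Ki}{L}\left[Z\Big(\frac{2K}{L}(x-i\delta);k\Big)-Z\Big(\frac{2K}{L}(x+i\delta);k\Big)\right].
\end{equation}
Here $Z$ is the Jacobi Zeta function, $K=K(k)$ and $K'=K(\sqrt{1-k^2})$ are the complete elliptic integrals of the first kind, and the modulus $k\in(0,1)$ is subject to
\begin{equation}\label{adm}
2\delta K<LK'.
\end{equation}
Linearizing \eqref{ILW} about the wave in the moving frame gives $v_t=\partial_x\Lop v$, where
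$$
\Lop=\M+c-2\varphi .
$$

Angulo, Cardoso and Natali \cite{ACN} established that these waves are linearly stable when $c>0$ and orbitally stable in the energy space when $c\ne0$. They add to $\varphi$ the constant that removes $A$ from \eqref{trav}, express this constant through elliptic integrals of the third kind, and apply the total positivity theorem of \cite{AN}. The inequalities needed for the constant, and the monotonicity of $c$ in $k$, are checked numerically, with details for $L=\pi$, $\delta=1$. A Hamiltonian--Krein index formula then gives linear stability, and the method of Andrade and Pastor \cite{AP} gives orbital stability. Alves, Natali and Pastor \cite{ANP} later simplified the last step. Their criterion takes the eigenvalue count for $\Lop$ as a hypothesis, so it leaves the hard step in place.

We prove the following.

\medskip
\noindent{\bf Main Theorem.} {\it For all $L>0$, $\delta>0$ and $k$ satisfying \eqref{adm}, the wave \eqref{zeta} is linearly stable and orbitally stable, in the sense of Definitions \ref{deflin} and \ref{deforb}.}
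\medskip

The proof rests on three observations about the Fourier coefficients of $\varphi$, which are $\sinh(n\delta)/\sinh(n\mu)$ after scaling.

\begin{enumerate}
\item Equation \eqref{trav} follows from the addition formula for $\sinh$. The computation gives $c$ as a series whose terms are all monotone in $\mu$.
\item Only mean zero perturbations have to be examined, so the constant added to $\varphi$ is at our disposal. We take $\delta/\mu$, the value at $n=0$ of the formula above. The coefficients then form a log-concave sequence, and there is no constant to estimate.
\item In Fourier variables, the eigenvalue problem becomes that of a Markov matrix whose $n$-th row has mean $n/2$. Passing to tail sums turns it into a positive matrix with column sums $1/2$, and $1/2$ is exactly the bound that stability requires.
\end{enumerate}

Apart from textbook functional analysis, we quote two facts. One is the Fourier series of $Z$, which identifies our waves with \eqref{zeta}. The other is the solvability of the Cauchy problem, which the definition of orbital stability presupposes.

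Several ideas are borrowed. The relevance of log-concavity of the Fourier transform is the discovery of \cite{AB,Al,AN}, and the Fourier series of $\varphi$ is used in \cite{ACN}. The monotonicity in Lemma \ref{kernel} is a case of Efron's theorem \cite{Ef}. Passing to tail sums is a classical device for monotone Markov chains \cite{Da,KK}, and is a one-dimensional instance of the bound on a spectral gap by Wasserstein contraction \cite{Ol}. The use of the derivative along the family of waves is standard \cite{GSS}, and the penalized Lyapunov functional of Section 6 follows Stuart \cite{St} and \cite{ANP}. Our contribution is the reduction (1)--(3). It replaces the elliptic integrals, the numerical checks and the total positivity theorem, and it makes the index formula unnecessary.

Section 2 fixes the notation and Section 3 constructs the waves. Section 4 proves that $\Lop$ is positive under the natural constraints. Linear and orbital stability are deduced in Sections 5 and 6.

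\section{Notation}

Let $p=2\pi/L$. A function $U$ solves \eqref{ILW} with period $2\pi$ and depth $p\delta$ if and only if $pU(px,p^2t)$ solves it with period $L$ and depth $\delta$. This scaling preserves \eqref{zeta}, \eqref{adm} and both notions of stability. From now on, therefore, $L=2\pi$ and $\delta>0$ is arbitrary.

We write $f=\sum_{n\in\Z}\widehat f(n)e^{inx}$ and
$$
\langle f,g\rangle=\frac1{2\pi}\int_0^{2\pi}f\bar g\,dx=\sum_{n}\widehat f(n)\overline{\widehat g(n)},\qquad \|f\|^2=\langle f,f\rangle .
$$
The energy space $\W$ consists of the real periodic functions with
$$
\|f\|_\W^2=\sum_n(1+\theta(n))|\widehat f(n)|^2<\infty ,
$$
and $(\cdot,\cdot)_\W$ is its inner product. Since $\theta\ge0$ and $\theta(n)=|n|+O(1)$, this is the real space $H^{1/2}_{per}$. It embeds compactly in $L^2$ and continuously in $L^3$. The quadratic form of $\Lop$ on $\W$ is
\begin{equation}\label{Q}
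Q(v)=\langle\Lop v,v\rangle=\|v\|_\W^2+\langle(c-1-2\varphi)v,v\rangle .
\end{equation}
The real span of $f$ is denoted by $[f]$.

\section{Existence of Periodic Waves}

Set $\mu=\pi K'/K$, so that \eqref{adm} reads $\mu>\delta$. We insert in \eqref{zeta} the expansion \cite[905.01]{BF}
$$
Z(z;k)=\frac\pi K\sum_{n\ge1}\frac{\sin(n\pi z/K)}{\sinh(n\mu)},\qquad |\operatorname{Im}z|<K',
$$
and obtain
\begin{equation}\label{wave}
\varphi(x)=\sum_{n\ne0}q_ne^{inx},\qquad q_n=\frac{\sinh(n\delta)}{\sinh(n\mu)} .
\end{equation}
Elliptic functions play no further role, and $\mu\in(\delta,\infty)$ will be our parameter. The coefficients $q_n$ are positive, even in $n$, and exponentially decaying. All series below may be differentiated termwise in $x$ and $\mu$.

\begin{teo}\label{exis}
For every $\mu>\delta$, the function \eqref{wave} solves \eqref{trav} with
\begin{equation}\label{speed}
c=\frac1\delta-\coth\delta+2\sum_{a\ge1}\big(\coth(a\mu)-1\big)\sinh(2a\delta).
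\end{equation}
\end{teo}

\begin{proof}
The zero mode of \eqref{trav} is the definition of $A$. By evenness, it remains to show that
\begin{equation}\label{conv}
\sum_{a+b=n,\ ab\ne0}q_aq_b=(\theta(n)+c)\,q_n\qquad\text{for } n\ge1 .
\end{equation}
For $a\neq0$ write $\coth(a\mu)=\sgn a+r_a$, and put $r_0=0$. The sequence $r$ is odd and $r_a=O(e^{-2\mu|a|})$. If $a+b=n$ and $ab\ne0$, then
$$
\sinh(n\mu)\,q_aq_b=\sinh(a\delta)\sinh(b\delta)\,\big(\coth(a\mu)+\coth(b\mu)\big).
$$
The sum $\sgn a+\sgn b$ equals $2$ for $0<a<n$ and vanishes otherwise. By the symmetry between $a$ and $b$, the left side of \eqref{conv} multiplied by $\sinh(n\mu)$ is therefore
$$
\sum_{a=1}^{n-1}s_a+\sum_{a\in\Z}r_as_a,\qquad s_a=2\sinh(a\delta)\sinh((n-a)\delta).
$$
The second series converges absolutely because $\mu>\delta$. Since $s_a=\cosh(n\delta)-\cosh((n-2a)\delta)$, summing a geometric progression gives
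$$
\sum_{a=1}^{n-1}s_a=(n-1)\cosh(n\delta)-\frac{\sinh((n-1)\delta)}{\sinh\delta}=\sinh(n\delta)\big(n\coth(n\delta)-\coth\delta\big).
$$
The odd part of $a\mapsto s_a$ is $\sinh(n\delta)\sinh(2a\delta)$, so
$$
\sum_{a\in\Z}r_as_a=2\sinh(n\delta)\sum_{a\ge1}r_a\sinh(2a\delta).
$$
Adding the two identities proves \eqref{conv}.
\end{proof}

Let $w=\partial_\mu\varphi$, a smooth function of mean zero. Differentiation of \eqref{trav} in $x$ and in $\mu$ gives
\begin{equation}\label{derivs}
\Lop\varphi'=0,\qquad \Lop w=-\frac{dc}{d\mu}\,\varphi-\frac{dA}{d\mu}.
\end{equation}
Every term of the series in \eqref{speed}, and every $q_n$ with $n\neq0$, has a negative $\mu$-derivative. Hence $dc/d\mu<0$ and $\langle\varphi,w\rangle=\sum_{n\ne0}q_n\partial_\mu q_n<0$, so that
\begin{equation}\label{slope}
Q(w)=-\frac{dc}{d\mu}\,\langle\varphi,w\rangle<0 .
\end{equation}

\section{Spectral Analysis}

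Both stability results will follow from the next statement.

\begin{teo}\label{pos}
If $v\in\W$ and $\langle v,1\rangle=\langle v,\varphi\rangle=0$, then $Q(v)\ge0$, with equality only for $v\in[\varphi']$.
\end{teo}

We complete the sequence $q$ by setting $q_0=\delta/\mu$, and define
$$
\phi=\varphi+q_0=\sum_{n\in\Z}q_ne^{inx},\qquad (q*q)_n=\sum_{a\in\Z}q_aq_{n-a},\qquad \omega_n=\frac{(q*q)_n}{q_n}>0 .
$$
By \eqref{conv}, $\omega_n=\theta(n)+c+2q_0$ for $n\ne0$. Therefore
$$
(f,g)_\omega=\sum_n\omega_n\widehat f(n)\overline{\widehat g(n)}
$$
is an equivalent inner product on $\W$. Define $T$ on $\W$ by
$$
\widehat{Tf}(n)=\widehat{\phi f}(n)/\omega_n,\qquad\text{that is,}\qquad (Tf,g)_\omega=\langle\phi f,g\rangle .
$$
This operator is self-adjoint for $(\cdot,\cdot)_\omega$. It is compact because $\|Tf\|_\omega\le C\|f\|$. The definition of $\omega$ and the identity $2\phi\phi'=(\phi^2)'$ give
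\begin{equation}\label{eig}
T\phi=\phi,\qquad T\phi'=\tfrac12\phi' .
\end{equation}
Moreover,
\begin{equation}\label{QT}
Q(v)=(v,v)_\omega-2(Tv,v)_\omega\qquad\text{whenever }\langle v,1\rangle=0 .
\end{equation}
The value of $\omega_0$ does not enter \eqref{QT}, which is why we were free to choose $q_0$.

We shall show that the remaining eigenvalues of $T$ are smaller than $1/2$. For an exponentially decaying sequence $(d_a)_{a\in\Z}$ with sum zero, the tails
$$
D_j=\sum_{a>j}d_a=-\sum_{a\le j}d_a
$$
are absolutely summable, and
\begin{equation}\label{tails}
\sum_{j\in\Z}D_j=\sum_{a\in\Z}a\,d_a .
\end{equation}
To see this, use the first expression for $j\ge0$ and the second for $j<0$. Now put
$$
P_n(a)=\frac{q_aq_{n-a}}{(q*q)_n},\qquad G_n(j)=\sum_{a>j}P_n(a),\qquad \kappa(j,n)=G_{n+1}(j)-G_n(j).
$$
Each $P_n$ is an exponentially decaying probability distribution on $\Z$. It is symmetric under $a\mapsto n-a$, so its mean is $n/2$.

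\begin{lema}\label{kernel}
We have $\kappa(j,n)>0$ for all $j,n\in\Z$, and $\sum_j\kappa(j,n)=\frac12$ for all $n\in\Z$.
\end{lema}

\begin{proof}
The numbers $\kappa(j,n)$ are the tails of $d=P_{n+1}-P_n$. Thus \eqref{tails} gives $\sum_j\kappa(j,n)=\frac{n+1}2-\frac n2=\frac12$.

The function $\sinh(\delta x)/\sinh(\mu x)$ extends smoothly and positively to $\R$, with value $q_n$ at each integer $n$. For $x\ne0$ its logarithm has second derivative
$$
\frac{\mu^2}{\sinh^2(\mu x)}-\frac{\delta^2}{\sinh^2(\delta x)}<0,
$$
since $\sinh(t)/t$ is increasing for $t>0$. Hence $q_{b+1}/q_b$ is strictly decreasing in $b\in\Z$. The ratio $P_{n+1}(a)/P_n(a)$ is a positive multiple of $q_{n-a+1}/q_{n-a}$, so it is strictly increasing in $a$. If $d_{j+1}>0$, it follows that $d_a>0$ for all $a>j$. Otherwise $d_a<0$ for all $a\le j$. In both cases $\kappa(j,n)>0$.
\end{proof}

\begin{lema}\label{gap}
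Suppose that $Tv=\lambda v$, $v\ne0$ and $(v,\phi)_\omega=(v,\phi')_\omega=0$. Then $|\lambda|<\frac12$.
\end{lema}

\begin{proof}
The sequence $m_n=(q*q)_n\widehat v(n)=\omega_nq_n\widehat v(n)$ is nonzero and decays exponentially. The orthogonality conditions say that $\sum m_n=\sum n\,m_n=0$. By \eqref{tails}, the tails $M_j=\sum_{n>j}m_n$ form a nonzero, absolutely summable sequence with
\begin{equation}\label{zero}
\sum_jM_j=0 .
\end{equation}
The eigenvalue equation is $\lambda\omega_a\widehat v(a)=\sum_nq_{n-a}\widehat v(n)$. Multiplied by $q_a$, it becomes
$$
\lambda m_a=\sum_nm_nP_n(a).
$$
We sum over $a>j$, write $m_n=M_{n-1}-M_n$, and sum by parts:
$$
\lambda M_j=\sum_n(M_{n-1}-M_n)\,G_n(j)=\sum_n\kappa(j,n)M_n .
$$
By \eqref{zero}, the nonzero complex numbers $M_n$ do not all have the same argument. As $\kappa>0$, the triangle inequality is strict, and
$$
|\lambda|\sum_j|M_j|<\sum_j\sum_n\kappa(j,n)|M_n|=\frac12\sum_n|M_n| .\qedhere
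$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $Y=\{f\in\W:(f,\phi)_\omega=0\}$. By \eqref{eig}, Lemma \ref{gap} and the spectral theorem, $Y$ has an orthogonal basis of eigenfunctions of $T$ in which $\phi'=\varphi'$ has eigenvalue $\frac12$ and all other eigenvalues are smaller. By \eqref{QT}, every $f\in Y$ of mean zero thus satisfies $Q(f)\ge0$, with equality only for $f\in[\varphi']$.

In particular $w\notin Y$, by \eqref{slope}. Given $v$ as in the statement, we can therefore choose $t\in\R$ with $v+tw\in Y$. This function has mean zero, and $\langle v,\Lop w\rangle=0$ by \eqref{derivs}. Hence
$$
Q(v)=Q(v+tw)-t^2Q(w)\ge0 .
$$
Equality forces $t=0$ and $v\in[\varphi']$.
\end{proof}

\begin{obs}
In contrast with \cite{ACN}, we never count the eigenvalues of $\Lop$ on the whole space and never invert $\Lop$. The sign of $c$ plays no role.
\end{obs}

\section{Linear Stability for the ILW Equation}

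\begin{defi}\label{deflin}
The wave $\varphi$ is \emph{linearly (spectrally) stable} if the operator $\partial_x\Lop$ on complex $L^2_{per}$, with domain $H^2_{per}$, has its spectrum in $i\R$.
\end{defi}

\begin{teo}\label{lin}
For every $\mu>\delta$, the wave $\varphi$ is linearly stable.
\end{teo}

\begin{proof}
As a map from $H^2_{per}$ to $L^2_{per}$, the operator $\partial_x\Lop-\lambda$ is a compact perturbation of the isomorphism $\partial_x\M-1$. By the Fredholm alternative, every point of the spectrum is an eigenvalue.

Let $\partial_x\Lop\psi=\lambda\psi$ with $\lambda\ne0$ and $\psi\ne0$. Then
$$
\lambda\langle\psi,1\rangle=0,\qquad \lambda\langle\psi,\varphi\rangle=-\langle\psi,\Lop\varphi'\rangle=0 .
$$
Also, $\psi$ is not a complex multiple of $\varphi'$, because $\Lop\psi\neq0$. Theorem \ref{pos} gives
$$
\langle\psi,\Lop\psi\rangle=Q(\operatorname{Re}\psi)+Q(\operatorname{Im}\psi)>0 .
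$$
Since $\lambda\langle\psi,\Lop\psi\rangle=\langle\partial_x\Lop\psi,\Lop\psi\rangle$ is purely imaginary, so is $\lambda$.
\end{proof}

\section{Orbital Stability for the ILW Equation}

We use the following result of Abdelouhab, Bona, Felland and Saut \cite{ABFS}: for $s>3/2$ and real $u_0\in H^s_{per}$, equation \eqref{ILW} has a unique solution $u\in C(\R;H^s_{per})$ with $u(0)=u_0$. The distance from $u\in\W$ to the orbit of $\varphi$ is
$$
\rho(u)=\inf_{r\in\R}\|u-\varphi(\cdot+r)\|_\W .
$$

\begin{defi}\label{deforb}
The wave $\varphi$ is \emph{orbitally stable} in $\W$ if to each $\varepsilon>0$ there corresponds $\eta>0$ such that $u_0\in H^s_{per}$, $s>3/2$, and $\|u_0-\varphi\|_\W<\eta$ imply $\rho(u(t))<\varepsilon$ for all $t\in\R$.
\end{defi}

The translation invariant functionals
$$
E_{-1}(u)=\langle u,1\rangle,\qquad E_0(u)=\tfrac12\|u\|^2,\qquad E_1(u)=\tfrac12\langle\M u,u\rangle-\tfrac13\langle u^3,1\rangle
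$$
are conserved by these solutions. Indeed, $u_t=g_x$ with $g=\M u-u^2\in C(\R;H^{1/2}_{per})$, and the three time derivatives are $\langle g_x,1\rangle$, $\langle g_x,u\rangle$ and $\langle g_x,g\rangle$, which all vanish.

\begin{teo}\label{orb}
For every $\mu>\delta$, the wave $\varphi$ is orbitally stable in $\W$. More precisely, there are $C,\eta_0>0$ such that
$$
\sup_{t\in\R}\rho(u(t))\le C\rho(u_0)
$$
whenever $u_0\in H^s_{per}$, $s>3/2$, and $\rho(u_0)<\eta_0$.
\end{teo}

We first put Theorem \ref{pos} in a quantitative form. Let
$$
Q_N(v)=Q(v)+N\langle v,1\rangle^2+N\langle v,\varphi\rangle^2 .
$$

\begin{lema}\label{coer}
There is an integer $N\ge1$ such that $Q_N(v)\ge N^{-1}\|v\|_\W^2$ for all $v\in\W$ with $(v,\varphi')_\W=0$.
\end{lema}

\begin{proof}
Otherwise there are $v_N$ with $\|v_N\|_\W=1$, $(v_N,\varphi')_\W=0$ and $Q_N(v_N)<1/N$. A subsequence converges to some $v$, weakly in $\W$ and strongly in $L^2$. Since $Q(v_N)$ is bounded, we have
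$$
\langle v,1\rangle=\langle v,\varphi\rangle=(v,\varphi')_\W=0 .
$$
Passing to the limit in $Q(v_N)<1/N$ by means of \eqref{Q}, we get $1+\langle(c-1-2\varphi)v,v\rangle\le0$. Hence $v\ne0$, and $Q(v)\le0$ because $\|v\|_\W\le1$. This contradicts Theorem \ref{pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orb}]
Fix $N$ as in Lemma \ref{coer}, let $F=E_1+cE_0+AE_{-1}$, and consider the conserved quantity
$$
V(u)=2\big(F(u)-F(\varphi)\big)+N\,E_{-1}(u)^2+N\big(E_0(u)-E_0(\varphi)\big)^2 .
$$
By \eqref{trav} and direct expansion,
\begin{align*}
F(\varphi+v)-F(\varphi)&=\tfrac12Q(v)-\tfrac13\langle v^3,1\rangle,\\
E_0(\varphi+v)-E_0(\varphi)&=\langle v,\varphi\rangle+\tfrac12\|v\|^2,
\end{align*}
and $E_{-1}(\varphi+v)=\langle v,1\rangle$. Consequently,
\begin{equation}\label{exp}
V(\varphi+v)=Q_N(v)+O(\|v\|_\W^3)\qquad\text{for }\|v\|_\W\le1 .
\end{equation}

Given $u\in\W$, choose $r$ attaining the infimum in $\rho(u)$ and set $v=u(\cdot-r)-\varphi$. Then $\|v\|_\W=\rho(u)$ and $V(u)=V(\varphi+v)$. Differentiating $\|u-\varphi(\cdot+r)\|_\W^2$ at the minimizing $r$ gives $(v,\varphi')_\W=0$. By \eqref{exp} and Lemma \ref{coer}, there are $\rho_0>0$ and $C\ge1$ such that
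$$
C^{-1}\rho(u)^2\le V(u)\le C\rho(u)^2\qquad\text{whenever }\rho(u)\le\rho_0 .
$$

Now let $\rho(u_0)<\eta_0:=\rho_0/C$. At any time at which $\rho(u(t))\le\rho_0$, conservation of $V$ yields
$$
\rho(u(t))\le C\rho(u_0)<\rho_0 .
$$
The continuous function $t\mapsto\rho(u(t))$ therefore never reaches $\rho_0$, and the estimate holds for all $t\in\R$.
\end{proof}

Theorems \ref{lin} and \ref{orb}, together with the scaling of Section 2, prove the Main Theorem.

\begin{thebibliography}{99}

\bibitem{ABFS} Abdelouhab, L., Bona, J.L., Felland, M. and Saut, J.-C., \textit{Nonlocal models for nonlinear, dispersive waves}, Physica D, 40 (1989), pp. 360--392.

\bibitem{Al} Albert, J.P., \textit{Positivity properties and stability of solitary-wave solutions of model equations for long waves}, Comm. PDE, 17 (1992), pp. 1--22.

\bibitem{AB} Albert, J.P. and Bona, J.L., \textit{Total positivity and the stability of internal waves in stratified fluids of finite depth}, IMA J. Appl. Math., 46 (1991), pp. 1--19.

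\bibitem{AL} Albert, J. and Levandosky, S., \textit{Total positivity and spectral properties of linearized operators}, arXiv:2603.23876 (2026).

\bibitem{ANP} Alves, G., Natali, F. and Pastor, A., \textit{Sufficient conditions for orbital stability of periodic traveling waves}, J. Differential Equations, 267 (2019), pp. 879--901; arXiv:1611.04771.

\bibitem{AP} Andrade, T.P. and Pastor, A., \textit{Orbital stability of one-parameter periodic traveling waves for dispersive equations and applications}, arXiv:2004.10224.

\bibitem{ABS} Angulo, J., Bona, J.L. and Scialom, M., \textit{Stability of cnoidal waves}, Adv. Differential Equations, 11 (2006), pp. 1321--1374.

\bibitem{ACN} Angulo, J., Cardoso Jr., E. and Natali, F., \textit{Stability properties of periodic traveling waves for the intermediate long wave equation}, Rev. Mat. Iberoam., 33 (2017), pp. 417--448; arXiv:1503.04350.

\bibitem{AN} Angulo, J. and Natali, F., \textit{Positivity properties of the Fourier transform and the stability of periodic travelling-wave solutions}, SIAM J. Math. Anal., 40 (2008), pp. 1123--1151.

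\bibitem{Be} Benjamin, T.B., \textit{The stability of solitary waves}, Proc. Roy. Soc. London Ser. A, 328 (1972), pp. 153--183.

\bibitem{Bo} Bona, J.L., \textit{On the stability theory of solitary waves}, Proc. Roy. Soc. London Ser. A, 344 (1975), pp. 363--374.

\bibitem{BF} Byrd, P.F. and Friedman, M.D., \textit{Handbook of Elliptic Integrals for Engineers and Scientists}, 2nd ed., Springer, New York (1971).

\bibitem{Da} Daley, D.J., \textit{Stochastically monotone Markov chains}, Z. Wahrsch. Verw. Gebiete, 10 (1968), pp. 305--317.

\bibitem{Ef} Efron, B., \textit{Increasing properties of P\'olya frequency functions}, Ann. Math. Statist., 36 (1965), pp. 272--279.

\bibitem{GSS} Grillakis, M., Shatah, J. and Strauss, W., \textit{Stability theory of solitary waves in the presence of symmetry I}, J. Funct. Anal., 74 (1987), pp. 160--197.

\bibitem{KK} Keilson, J. and Kester, A., \textit{Monotone matrices and monotone Markov processes}, Stochastic Process. Appl., 5 (1977), pp. 231--241.

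\bibitem{NM} Nakamura, A. and Matsuno, Y., \textit{Exact one- and two-periodic wave solutions of fluids of finite depth}, J. Phys. Soc. Japan, 48 (1980), pp. 653--657.

\bibitem{Ol} Ollivier, Y., \textit{Ricci curvature of Markov chains on metric spaces}, J. Funct. Anal., 256 (2009), pp. 810--864.

\bibitem{Pa} Parker, A., \textit{Periodic solutions of the intermediate long-wave equation: a nonlinear superposition principle}, J. Phys. A, 25 (1992), pp. 2005--2032.

\bibitem{St} Stuart, C.A., \textit{Lectures on the orbital stability of standing waves and application to the nonlinear Schr\"odinger equation}, Milan J. Math., 76 (2008), pp. 329--399.

\end{thebibliography}

\end{document}
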